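\documentclass[11pt,a4paper]{article}
\usepackage[a4paper,margin=2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\renewcommand{\qedsymbol}{$\bullet$}
\newcommand{\wt}{\widetilde}
\newcommand{\cT}{{\cal T}}

\begin{document}

\title{Simple Bipartite Graphs Covering\\ Almost Convex Supermodular Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
B\'erczi and Frank characterized the degree sequences of simple bipartite graphs $(S,T;E)$ in which each $B\subseteq T$ has at least $p_T(B)$ neighbours, where $p_T$ is intersecting supermodular. We consider the wider problem in which at least $p(A,B)$ edges are required between $A\subseteq S$ and $B\subseteq T$, for a supermodular function $p$ of pairs. This is {\bf NP}-complete in general. We prove that their cut condition remains sufficient whenever $p$ is almost convex, meaning that $p(A+a,B)+p(A-b,B)\ge 2p(A,B)-1$ for $a\notin A$, $b\in A$. With $2$ in place of $1$ the problem is {\bf NP}-complete. We also determine exactly which polymatroids can replace the counting of neighbours in their theorem, and which combinations of degree bounds can be handled. Applications are given to packing branchings and to maximum term rank problems.
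\end{abstract}

\section{Introduction}

Several classic results describe when a degree sequence has a simple realization with an additional property. Ryser \cite{Ryser} determined the largest matching number of a simple bipartite graph (bigraph, for short) with given degrees. Brualdi, Kiernan, Meyer and Schroeder \cite{BKMS} extended his formula to the $k$-term rank, where the nodes of one class may be used $k$ times. Kundu's $k$-factor theorem \cite{Kundu} has a bipartite counterpart, due in its general form to Anstee \cite{Anstee}, which finds a realization including a subgraph whose prescribed degrees are $k$ or $k+1$ on one class. For unrestricted degrees of the subgraph, the problem is {\bf NP}-complete by a theorem of D\"urr, Gui\~nez and Matamala \cite{DGM}.

Each of these problems asks for at least $p(A,B)$ edges between $A\subseteq S$ and $B\subseteq T$, where $p$ is supermodular in a suitable sense. When parallel edges are allowed, such requirements are governed by the theorem of Frank and Jord\'an \cite{FJ}. B\'erczi and Frank \cite{BF1} deduced from \cite{DGM} that the version for simple graphs is {\bf NP}-complete, and they solved the case
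$$p(A,B)=(p_T(B)-|S-A|)^+,$$
in which $B$ must have at least $p_T(B)$ neighbours. In \cite{BF2} they added a matroid on $S$ and an initial bigraph. Gao and Yang \cite{GY}, and Hoppenot and Szigeti \cite{HS}, developed the consequences for branchings further.

In the models of \cite{BF1,BF2}, adding a node to $A$ raises $p(A,B)$ by at most one. This allows simplicity to be built into the supermodular function, so that \cite{FJ} can be applied. It also excludes the theorems of \cite{Anstee,BKMS} for $k\ge2$.

We show that the size of these increments is irrelevant, and that what matters is how they compare. Call $p$ {\bf almost convex} if
\begin{equation}\label{ac}
p(A+a,B)+p(A-b,B)\ \ge\ 2p(A,B)-1\quad\mbox{whenever } a\in S-A,\ b\in A,\ B\subseteq T.
\end{equation}
Our main result, Theorem \ref{main}, extends the degree-specified theorem of B\'erczi and Frank to every almost convex, positively $T$-intersecting supermodular function, with a cut condition of the same form. It implies the main theorem of \cite{BF2}, Anstee's theorem, and the $k$-term rank formula. A typical new case is the requirement
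\begin{equation}\label{cap}
\sum_{s\in S}\min\{c(s),d_G(s,B)\}\ \ge\ p_T(B)\quad\mbox{for every }B\subseteq T,
\end{equation}
where each capacity $c(s)$ is $k$ or $k+1$. The case $c\equiv1$ is that of \cite{BF1}.

The hypothesis is best possible in two senses. First, a polymatroid can replace the counting of neighbours in the theorem of \cite{BF1} if and only if it yields \eqref{ac} (Theorem \ref{poly}). Second, \eqref{cap} is {\bf NP}-complete for any two fixed capacities differing by at least two (Theorem \ref{np1}).

We also treat lower and upper bounds $f_S,g_S,f_T,g_T$ on the degrees. A characterization is obtained whenever one of $f_S,g_S,g_T$ is absent, or $f_T=g_T$. In \cite{BF1} all four bounds are allowed together. We do not extend that form of the theorem, and we prove that its extension is {\bf NP}-complete already for $c\equiv2$ (Theorem \ref{np2}).

The proof of the main theorem is self-contained. We find a fractional solution by local exchanges, and then show that a suitable lexicographically largest row of a fractional solution is integral. Ordering the columns by degree follows the classic greedy construction of $(0,1)$-matrices. Fixing a single edge and appealing to the integrality of a lower bound is an idea from \cite{FJ}. The exchange argument of Lemma \ref{key}, which replaces the reduction to \cite{FJ}, appears to be new.

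\subsection{Notions and notation}

Let $S$ and $T$ be disjoint finite sets. Their elements are also called {\bf rows} and {\bf columns}, and a pair $st$ with $s\in S$, $t\in T$ is a {\bf cell}. We write $\alpha^+=\max\{\alpha,0\}$ and $\wt m(X)=\sum_{v\in X}m(v)$, and $e_v$ denotes a unit vector. The members of a subpartition are non-empty, but a subpartition may have no members. Degrees, bounds and set-functions are integer-valued, and set-functions vanish on $\emptyset$.

A {\bf degree-specification} is a pair $m=(m_S,m_T)$ of non-negative vectors with $\wt m_S(S)=\wt m_T(T)=:\gamma$. A bigraph $G$ {\bf fits} $m$ if $m$ is its degree vector. The set of neighbours of $B$ is $\Gamma_G(B)$, and $d_G(A,B)$ is the number of edges between $A$ and $B$. A set-function $p_T$ on $T$ is {\bf positively intersecting supermodular} if $p_T(B)+p_T(B')\le p_T(B\cap B')+p_T(B\cup B')$ whenever $B\cap B'\neq\emptyset$ and both terms on the left are positive.

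A {\bf rectangle} is a pair $(A,B)$ with $A\subseteq S$, $B\subseteq T$. The {\bf meet} and the {\bf join} of $(A,B)$ and $(A',B')$ are $(A\cup A',B\cap B')$ and $(A\cap A',B\cup B')$, respectively. A {\bf rectangle function} $p$ assigns a non-negative integer to each rectangle, with $p(A,\emptyset)=0$. It is {\bf positively $T$-intersecting supermodular} if
\begin{equation}\label{sup}
p(A,B)+p(A',B')\le p(A\cup A',B\cap B')+p(A\cap A',B\cup B')
\end{equation}
whenever $B\cap B'\ne\emptyset$ and both terms on the left are positive. (The wider class of $ST$-crossing supermodular functions of \cite{FJ} is not considered here.)

For a real matrix $x$, let $x(A,B)$ be the sum of its entries in $A\times B$. We say that $x$ {\bf covers} $p$ if $x(A,B)\ge p(A,B)$ for every rectangle. Simple bigraphs are identified with $(0,1)$-matrices.

\section{Background results}

The theorem we extend is the following. It is not used in our proofs.

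\begin{theorem}[B\'erczi and Frank \cite{BF1}]\label{bf}
Let $p_T$ be positively intersecting supermodular. There is a simple bigraph $G$ fitting $m$ with $|\Gamma_G(B)|\ge p_T(B)$ for all $B\subseteq T$ if and only if
$$\wt m_S(X)+\wt m_T(Y)-|X||Y|+\sum_{B\in\cT}[p_T(B)-|X|]\le\gamma$$
for all $X\subseteq S$, $Y\subseteq T$ and subpartitions $\cT$ of $T-Y$.
\end{theorem}

Three known results are needed for the consequences of the main theorem. For a fully supermodular function $h$ on $S$, let $B'(h)=\{y\in{\bf R}^S:\wt y\ge h,\ \wt y(S)=h(S)\}$ be its {\bf base-polyhedron}.

\begin{lemma}[see {\cite[Chapter 14]{Fbook}}]\label{box}
Let $f\le g$, where infinite values are allowed. The base-polyhedron $B'(h)$ has an integral element $y$ with $f\le y\le g$ if and only if $h(A)\le\wt g(A)$ and $h(A)+\wt f(S-A)\le h(S)$ for every $A\subseteq S$.
\end{lemma}

The next lemma is a special case of a theorem of Frank and Tardos. It is stated in this form in \cite[Section 5]{BF1}.

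\begin{lemma}\label{colour}
Let $p_T$ be positively intersecting supermodular and let $0\le g_T\le|S|$. If $p_T(B)\le\min\{|S|,\wt g_T(B)\}$ for all $B\subseteq T$, then some simple bigraph $G$ has $d_G\le g_T$ on $T$ and $|\Gamma_G(B)|\ge p_T(B)$ for all $B\subseteq T$.
\end{lemma}

A {\bf branching} of a digraph $D$ is a spanning forest with in-degrees at most one. Its {\bf root-set} consists of its nodes of in-degree zero. The number of arcs of $D$ entering $B$ is $\varrho_D(B)$.

\begin{theorem}[Edmonds \cite{Edmonds}]\label{edmonds}
$D$ includes arc-disjoint branchings with root-sets $R_1,\dots,R_K$ if and only if $\varrho_D(B)\ge|\{i:R_i\cap B=\emptyset\}|$ for every non-empty node set $B$.
\end{theorem}

\section{Simple degree-specified bigraphs covering almost convex functions}\label{secmain}

Throughout Sections \ref{secmain} and \ref{secdeg}, $p$ denotes an almost convex, positively $T$-intersecting supermodular rectangle function.

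\begin{theorem}\label{main}
For a degree-specification $m=(m_S,m_T)$, the following are equivalent.

\noindent{\bf (A)} There is a simple bigraph fitting $m$ and covering $p$.

\noindent{\bf (B)} There is a matrix $x\in[0,1]^{S\times T}$ with row sums $m_S$ and column sums $m_T$ which covers $p$.

\noindent{\bf (C)} For all $X\subseteq S$, $Y\subseteq T$ and subpartitions $\cT$ of $T-Y$,
\begin{equation}\label{cut}
\wt m_S(X)+\wt m_T(Y)-|X||Y|+\sum_{B\in\cT}p(S-X,B)\le\gamma.
\end{equation}
\end{theorem}

For $A\subseteq S$ define
\begin{equation}\label{h}
h(A):=\max\Big\{\wt m_T(Y)-|S-A||Y|+\sum_{B\in\cT}p(A,B):\ Y\subseteq T,\ \cT\mbox{ a subpartition of }T-Y\Big\}.
\end{equation}
Then (C) says that $h(A)\le\wt m_S(A)$ for every $A$. If $x\in[0,1]^{S\times T}$ covers $p$ and has column sums at least $m_T$, then $x(A,t)\ge m_T(t)-|S-A|$ for each $t$, and hence
\begin{equation}\label{weak}
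x(A,T)\ge h(A).
\end{equation}
Thus (A) $\Rightarrow$ (B) $\Rightarrow$ (C). Taking $X=S$, or $X=\emptyset$ and $\cT=\{T-Y\}$, in \eqref{cut}, we see that (C) implies
\begin{equation}\label{basic}
0\le m_T\le|S|,\qquad p(\emptyset,B)=0,\qquad p(S,B)\le\wt m_T(B)\quad(B\subseteq T).
\end{equation}
In the next two subsections we assume only \eqref{basic}.

\subsection{Fractional covers}

\begin{claim}\label{ones}
$p(A,B)\le|A||B|$ for every rectangle.
\end{claim}

\begin{proof}
Fix $B$, and suppose that $\varphi(A):=p(A,B)-|A||B|$ has a positive maximum $M$. Let $A$ be a minimal maximizer. By \eqref{basic}, there is a $b\in A$, and $\varphi(A-b)\le M-1$. By \eqref{ac}, $A+a$ is a maximizer for each $a\in S-A$. By \eqref{sup}, the maximizers are closed under union. Hence $\varphi(S)=M>0$, contradicting \eqref{basic}.
\end{proof}

Fix a row $s^*$ and a possibly empty set $Z\subseteq T$. The cells $s^*t$ with $t\in Z$ are {\bf frozen}. Let $P_Z$ be the polytope of those $x\in[0,1]^{S\times T}$ which cover $p$, have column sums at least $m_T$, and are 1 on the frozen cells. By Claim \ref{ones}, it contains the all-one matrix.

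Let $x\in P_Z$. A rectangle is {\bf tight} if $x(A,B)=p(A,B)>0$. A column $t$ is {\bf loose} if $x(S,t)>m_T(t)$. A cell $st$ is {\bf unsaturated} if $x(s,t)<1$, and {\bf reducible} if $x(s,t)>0$ and it is not frozen.

\begin{lemma}\label{uncross}
Let $(A,B)$ and $(A',B')$ be tight, with $B\cap B'\ne\emptyset$. Then $x$ and $p$ agree on their meet and on their join, and
$$x(A-A',B-B')=x(A'-A,B'-B)=0.$$
\end{lemma}

\begin{proof}
The sum $x(A,B)+x(A',B')$ is the sum of the $x$-values of the four rectangles mentioned. Compare this with \eqref{sup}.
\end{proof}

Suppose that $x(b,t)>0$. Let ${\cal K}(bt,s)$ be the family of tight rectangles which contain the cell $bt$ and whose row set does not contain $s$. By Lemma \ref{uncross}, it is closed under meet and join. If it is non-empty, the meet of all its members is its {\bf lowest} member. This has the largest row set and the smallest column set in the family.

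\begin{lemma}\label{tworows}
Let $(A,B)$ be tight, $t\in B$, $b\in A$ and $a\in S-A$. Suppose that

\noindent{\rm (i)} $x(a,t)=0<x(b,t)$ and $(A+a,B)$ is not tight, or

\noindent{\rm (ii)} $x(a,t)<1=x(b,t)$ and $x(A-b,B)>p(A-b,B)$.

\noindent Then some $u\in B$ has $x(a,u)>0$ and $x(b,u)<1$.
\end{lemma}

\begin{proof}
Let $c:=p(A,B)-p(A-b,B)$. Tightness and \eqref{ac} give
$$x(b,B)\le c,\qquad x(a,B)\ge p(A+a,B)-p(A,B)\ge c-1.$$
In Case (i) we have $x(a,B)>c-1$, and in Case (ii) we have $x(b,B)<c$. Let $n$ be the number of columns $u\in B-t$ with $x(b,u)=1$. If the conclusion fails, then $x(a,B-t)\le n\le x(b,B-t)$. The two cases now give, respectively,
$$c-1<x(a,B)\le n<x(b,B)\le c,\qquad c-1\le x(a,B)<n+1\le x(b,B)<c.$$
Both are impossible, since $n$ and $c$ are integers.
\end{proof}

\subsection{Closed sets of rows}

To treat loose columns together with the others, we introduce a symbol $o$, and put $S^o:=S+o$. No rectangle contains $o$, and we call $ot$ unsaturated precisely when $t$ is loose. Let $\chi_{st}$ be the unit matrix of the cell $st$, with the conventions $\chi_{ot}=0$ and $e_o=0$. For $a,b\in S^o$ put
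$$\sigma_t(a,b):=\chi_{bt}-\chi_{at}.$$
On a rectangle $(A,B)$ this matrix has sum $[t\in B]\,([b\in A]-[a\in A])$, where a bracket is 1 if the statement in it is true and 0 otherwise.

A matrix $\delta$ is {\bf admissible} if it is negative only on reducible cells, positive only on unsaturated cells, and has a negative column sum only in loose columns. Sums of admissible matrices are admissible. For admissible $\delta$ and small $\varepsilon>0$, we have $x+\varepsilon\delta\in P_Z$ unless $\delta$ has a negative sum on some tight rectangle.

A set $A\subseteq S$ is {\bf closed} (for $x$) if the following holds: whenever $\delta$ is admissible and has row sum vector $e_s-e_a$ with $a\in A$ and $s\in S^o-A$, there is a tight rectangle on which $\delta$ has a negative sum. For example, if $w\ge0$ and $x$ minimizes $\sum_sw(s)x(s,T)$ over $P_Z$, then $\{s:w(s)>\lambda\}$ is closed for every $\lambda\ge0$.

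Write $A^-:=A-s^*$ if $Z\ne\emptyset$, and $A^-:=A$ otherwise. No row of $A^-$ has a frozen cell.

\begin{lemma}\label{key}
Let $A$ be closed, $t\in T$, $s_1\in A$ and $s_2\in S^o-A$. Suppose that $s_1t$ is reducible and $s_2t$ is unsaturated. Then at least one of the following holds.

\noindent{\rm (i)} Some tight rectangle $(A',B')$ contains $s_1t$ and satisfies $A^-\subseteq A'\subseteq A$.

\noindent{\rm (ii)} $s_2=s^*$, and there are a tight rectangle $(A_0,B_0)$ with $t\in B_0$, a row $b\in A_0-A$, and a column $u\in B_0\cap Z$ such that $x(b,t)=1$ and $x(b,u)<1$.
\end{lemma}

\begin{proof}
Call $s\in S^o-A$ {\bf accessible} if there is an admissible matrix $\delta_s$ with row sum vector $e_s-e_{s_1}$ and with entry $-1$ at $s_1t$, whose sum on each tight rectangle is at least that of $\sigma_t(s_1,s)$. If $st$ is unsaturated, then $\delta_s=\sigma_t(s_1,s)$ shows that $s$ is accessible. In particular, $s_2$ is accessible.

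\begin{claim}\label{access}
If $s$ is accessible, then the row set of some member of ${\cal K}(s_1t,s)$ includes $A^-$.
\end{claim}

\begin{proof}
As $A$ is closed, $\delta_s$ has a negative sum on a tight rectangle, and hence so has $\sigma_t(s_1,s)$. Thus ${\cal K}(s_1t,s)\ne\emptyset$. Let $(A_0,B_0)$ be its lowest member, and suppose that there is an $a\in A^--A_0$.

If $x(a,t)>0$, let $u:=t$. Otherwise, since $(A_0+a,B_0)$ is not tight, Lemma \ref{tworows}(i) gives a $u\in B_0$ with $x(a,u)>0$ and $x(s_1,u)<1$. In both cases $\sigma_u(a,s_1)+\delta_s$ is admissible; for $u=t$, note that its entry at $s_1t$ is zero. Its row sum vector is $e_s-e_a$. Since $A$ is closed, some tight rectangle $(A',B')$ satisfies
$$[u\in B']\,([s_1\in A']-[a\in A'])+[t\in B']\,([s\in A']-[s_1\in A'])<0.$$

Suppose that $s_1\in A'$. The first term is non-negative, so the second is $-1$, that is, $(A',B')\in{\cal K}(s_1t,s)$. But then $u\in B_0\subseteq B'$ and $A'\subseteq A_0$, so the first term is 1, a contradiction.

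Suppose that $s_1\notin A'$. Then the first term is $-1$ and the second is 0. In particular, $a\in A'$ and $u\in B'\cap B_0$. Lemma \ref{uncross} gives $x(s_1,B_0-B')=0$, so $t\in B'$, and therefore $s\notin A'$. Now the meet of $(A_0,B_0)$ and $(A',B')$ is a member of ${\cal K}(s_1t,s)$ whose row set contains $a$. This contradicts the choice of $(A_0,B_0)$.
\end{proof}

Take the join of the rectangles given by Claim \ref{access} for all accessible $s$. It is a tight rectangle $(A',B')$ containing $s_1t$ such that $A'$ includes $A^-$ and has no accessible element. Among all rectangles with these properties, choose one with $A'$ minimal. If $A'\subseteq A$, then (i) holds. So let $b\in A'-A$. As $b$ is not accessible, $x(b,t)=1$.

We have $(A',B')\in{\cal K}(bt,s_2)$. Let $(A_0,B_0)$ be the lowest member of this family, so that $A_0\supseteq A'$ and $B_0\subseteq B'$. The rectangle $(A_0-b,B_0)$ contains $s_1t$. It is not tight, since otherwise its join with $(A',B')$ would be the tight rectangle $(A'-b,B')$. Hence
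\begin{equation}\label{strict}
x(A_0-b,B_0)>p(A_0-b,B_0).
\end{equation}

We claim that some $u\in B_0$ has $x(b,u)<1$ and, if $s_2\neq o$, also $x(s_2,u)>0$. For $s_2\ne o$ this is Lemma \ref{tworows}(ii). Let $s_2=o$, so that $t$ is loose, and suppose that $x(b,B_0)=|B_0|$. Then \eqref{strict} gives $p(A_0,B_0)-p(A_0-b,B_0)\ge|B_0|+1$. By \eqref{ac}, every $a\in S-A_0$ satisfies
$$p(A_0+a,B_0)\ge p(A_0,B_0)+|B_0|\ge x(A_0+a,B_0).$$
Since $(A_0,B_0)$ is lowest, there is no such $a$, that is, $A_0=S$. But then $x(S,B_0)=p(S,B_0)\le\wt m_T(B_0)$, although $t\in B_0$ is loose. This proves the existence of $u$.

If $s_2u$ is frozen, then (ii) holds. Otherwise the matrix
$$\delta_b:=\sigma_t(s_1,s_2)+\sigma_u(s_2,b)$$
is admissible. We check that the sum of $\sigma_u(s_2,b)$ is at least that of $\sigma_t(s_2,b)$ on every tight rectangle $(A'',B'')$. If $b\in A''$, $s_2\notin A''$ and $t\in B''$, then $u\in B_0\subseteq B''$. If $s_2\in A''$, $b\notin A''$ and $u\in B''$, then Lemma \ref{uncross} gives $x(b,B_0-B'')=0$, so $t\in B''$. In the remaining cases the inequality is immediate. Thus $\delta_b$ shows that $b$ is accessible, a contradiction.
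\end{proof}

\begin{corollary}\label{closed}
If $Z=\emptyset$ and $A$ is closed for $x$, then $x(A,T)=h(A)$.
\end{corollary}

\begin{proof}
By Lemma \ref{uncross}, the maximal sets $B$ for which $(A,B)$ is tight form a subpartition $\cT$. Let $Y$ consist of the columns $t$ outside these sets with $x(A,t)>0$. By Lemma \ref{key}, for $t\in Y$ there is no $s\in S^o-A$ with $st$ unsaturated. Hence $x(A,t)=m_T(t)-|S-A|$. So $x(A,T)$ is the value of $(Y,\cT)$ in \eqref{h}, and \eqref{weak} completes the proof.
\end{proof}

\subsection{Proof of the main theorem}

Call a row $s$ {\bf overloaded} if $x(s,T)>m_S(s)$, and let
$$\Phi(x):=\sum_{s\in S}\big((x(s,T)-m_S(s))^+\big)^2.$$
Since $\wt m_S(S)=\wt m_T(T)$, an element of $P_Z$ without overloaded rows is a matrix as in (B).

\medskip\noindent{\bf (C) $\Rightarrow$ (B).} Let $x$ minimize $\Phi$ over $P_\emptyset$. The set $A$ of overloaded rows is closed, as otherwise $\Phi$ could be decreased. By Corollary \ref{closed} and (C), $x(A,T)=h(A)\le\wt m_S(A)$. Hence $A=\emptyset$.

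\medskip The remaining implication rests on the next lemma.

\begin{lemma}\label{row}
Suppose that {\rm (B)} holds. Let $s^*\in S$, and order the columns so that $m_T$ is non-increasing. Among the matrices in {\rm (B)}, let $x^0$ be one whose row $s^*$ is lexicographically largest. Then this row is integral.
\end{lemma}

\begin{proof}
Suppose not, and let $t^*$ be the first column with $0<x^0(s^*,t^*)<1$. Let $U$ consist of $t^*$ and the columns preceding it, and let $Z:=\{t\in U:x^0(s^*,t)>0\}$. By the choice of $x^0$, every element of $P_Z$ has an overloaded row.

Let $\bar x$ minimize $\Phi$ over $P_Z$. Put $w(s):=(\bar x(s,T)-m_S(s))^+$, and let $A$ be the set of rows where $w$ is largest. By the first-order optimality condition, $\bar x$ minimizes the linear function $\sum_sw(s)x(s,T)$ over $P_Z$. Among the minimizers of this linear function, choose $x$ so that $x(A,T)$ is largest and, subject to this, $x(s^*,T)$ is smallest. Then $A$ is closed for $x$, and if $s^*\in A$, then $\{s^*\}$ is also closed. Moreover,
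\begin{equation}\label{over}
x(A,T)\ge\bar x(A,T)>\wt m_S(A)=x^0(A,T).
\end{equation}

\noindent{\bf Case 1:} $s^*\notin A$. Call $B$ good if $(A,B)$ is tight. The maximal good sets are disjoint, and each satisfies $x(A,B)\le x^0(A,B)$. To contradict \eqref{over}, it suffices to prove $x(A,t)\le x^0(A,t)$ for each column $t$ lying in no good set.

We may assume that $x(A,t)>0$. By Lemma \ref{key}, $t$ is not loose and $x(s,t)=1$ for all $s\in S-A-s^*$. Therefore
$$x(A,t)=m_T(t)-|S-A|+1-x(s^*,t),\qquad x^0(A,t)\ge m_T(t)-|S-A|+1-x^0(s^*,t).$$
We are done if $x(s^*,t)\ge x^0(s^*,t)$, which holds when $t\in U$ or $x(s^*,t)=1$.

Otherwise apply Lemma \ref{key} with $s_2=s^*$. Alternative (ii) must hold, with some $(A_0,B_0)$, $b$ and $u$. Here $b\ne s^*$, since $x(b,u)<1$ and $u\in Z$. We have $m_T(t)=x(S,t)>|S-A|-1$. As $u\in U$ and $t\notin U$, the ordering of the columns gives
$$x(S,u)\ge m_T(u)\ge m_T(t)\ge|S-A|.$$
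Since $b\notin A$ and $x(b,u)<1$, it follows that $x(A,u)>0$. Now Lemma \ref{key}, applied to column $u$ with $s_2=b$, gives a good set $B$ containing $u$. Applying Lemma \ref{uncross} to $(A_0,B_0)$ and $(A,B)$, we get $x(b,B_0-B)=0$. Hence $t\in B$, a contradiction.

\medskip\noindent{\bf Case 2:} $s^*\in A$. Alternative (ii) of Lemma \ref{key} cannot occur now, either for $A$ or for $\{s^*\}$. Call $B$ good if
\begin{itemize}
\item $(A,B)$ is tight, or
\item $(A-s^*,B)$ is tight and no cell $s^*u$ with $u\in B$ is reducible.
\end{itemize}
By Lemma \ref{uncross}, the union of two intersecting good sets is good. (If $B$ is of the first kind and $B'$ is of the second, then $x(s^*,B-B')=0$, and $B\cup B'$ is of the second kind.) So the maximal good sets are disjoint.

Let $s_1t$ be reducible and $s_2t$ unsaturated, where $s_1\in A$ and $s_2\in S^o-A$. We show that $t$ lies in a good set. Lemma \ref{key} gives a tight rectangle $(A,B)$ or $(A-s^*,B)$ containing $s_1t$. If $B$ is not good, then this rectangle is $(A-s^*,B)$, and $s^*u$ is reducible for some $u\in B$.

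There is an $s\in S^o-s^*$ with $su$ unsaturated. Indeed, otherwise $m_T(u)=x(S,u)>|S|-1$. Then $m_T(u)=|S|>m_T(t^*)$ and $x^0(s^*,u)=1$, so $s^*u$ would be frozen. Thus Lemma \ref{key}, applied to the closed set $\{s^*\}$, gives a tight rectangle $(\{s^*\},B')$ with $u\in B'$. By Lemma \ref{uncross}, $x(s_1,B-B')=0$. Hence $t\in B\cap B'$, and the meet $(A,B\cap B')$ is tight, as required.

Partition $T$ into the maximal good sets and singletons. By what we have proved, for each part $B$ the value $x(A,B)$ equals one of
$$p(A,B),\qquad p(A-s^*,B)+|Z\cap B|,\qquad |Z\cap B|,\qquad \wt m_T(B)-|S-A||B|.$$
Each of these is an integer, and each is a lower bound on $x'(A,B)$ for all $x'\in P_Z$. Let $x'\in P_Z$ arise from $x^0$ by raising its entry at $s^*t^*$ to 1. Then $x(A,T)$ is an integer, and $x(A,T)\le x'(A,T)<\wt m_S(A)+1$. This contradicts \eqref{over}.
\end{proof}

\noindent{\bf (B) $\Rightarrow$ (A).} We use induction on $|S|$, the case $S=\emptyset$ being trivial. Let $z\in\{0,1\}^T$ be row $s^*$ of the matrix $x^0$ in Lemma \ref{row}. For $A\subseteq S-s^*$ define
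$$p'(A,B):=\max\{p(A,B),\ p(A+s^*,B)-\wt z(B)\}.$$
A matrix whose row $s^*$ is $z$ covers $p$ precisely if its other rows cover $p'$.

The inequality \eqref{ac} is preserved under taking a maximum, so $p'$ is almost convex. To verify \eqref{sup}, note that $p'(A,B)$ is the maximum of $p(A_1,B)-[s^*\in A_1]\,\wt z(B)$ over $A_1\in\{A,A+s^*\}$. If the maximum is positive, then so is the value of $p$ attaining it. Moreover,
$$[s^*\in A_1]\,\wt z(B)+[s^*\in A_1']\,\wt z(B')\ge[s^*\in A_1\cup A_1']\,\wt z(B\cap B')+[s^*\in A_1\cap A_1']\,\wt z(B\cup B').$$
Hence \eqref{sup} for $p$ implies \eqref{sup} for $p'$.

The other rows of $x^0$ show that (B) holds for $p'$, with row sums $m_S$ on $S-s^*$ and column sums $m_T-z$. By induction there is a $(0,1)$-matrix with these properties, and we append $z$ to it. This completes the proof of Theorem \ref{main}. \hfill$\bullet\ \bullet$

\begin{remark}
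The proof builds the graph by solving at most $|S||T|$ linear programs over faces of the polytope in (B). By the ellipsoid method \cite{GLS}, this takes polynomial time whenever $p(A,B)-x(A,B)$ can be maximized in polynomial time for rational $x\geq 0$. For \eqref{cap} with an intersecting supermodular $p_T$, submodular function minimization suffices.
\end{remark}

\subsection{Polymatroidal covering}

Let $r$ be a {\bf polymatroid function} on $S$, that is, a non-decreasing submodular set-function. We say that $G$ {\bf $r$-covers} $p_T$ if
$$d_G(S-X,B)+r(X)\ge p_T(B)\quad\mbox{for all }X\subseteq S,\ B\subseteq T.$$
For a matroid rank function this means $r(\Gamma_G(B))\ge p_T(B)$, and for $r=\wt c$ it means \eqref{cap}. The count leading to \eqref{weak} shows that if a simple bigraph fits $m$ and $r$-covers $p_T$, then
\begin{equation}\label{rcut}
\wt m_S(X)+\wt m_T(Y)-|X||Y|+\sum_{B\in\cT}[p_T(B)-r(X)]\le\gamma
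\end{equation}
for all $X\subseteq S$, $Y\subseteq T$ and subpartitions $\cT$ of $T-Y$.

\begin{theorem}\label{poly}
For a polymatroid function $r$ on $S$, the following are equivalent.

\noindent{\bf (A)} For every $T$, every positively intersecting supermodular $p_T$, and every $m$ satisfying \eqref{rcut}, there is a simple bigraph which fits $m$ and $r$-covers $p_T$.

\noindent{\bf (B)} $r(X+b)+r(X-a)\le2r(X)+1$ whenever $a\in X\subseteq S$ and $b\in S-X$.
\end{theorem}

\begin{proof}
If (B) holds, then $p(A,B):=(p_T(B)-r(S-A))^+$ is almost convex and positively $T$-intersecting supermodular. Omitting the members of $\cT$ with $p(S-X,B)=0$, we see that \eqref{rcut} implies \eqref{cut}. So Theorem \ref{main} gives (A).

Suppose that $X,a,b$ violate (B). Put $n:=r(X)-r(X-a)+1$, so that $r(X+b)\ge r(X)+n+1$. Let $T=B+t_0$, where $|B|=r(X)+n+1$, and let $B_1$ be an $n$-element subset of $B$. Define $p_T(B):=|B|$, and let $p_T$ be zero on all other sets. Let $G$ join each row of $X-a$ to all of $T$, row $b$ to $B_1+t_0$, and row $a$ to $B_1$, with no further edges. The neighbourhoods of the rows are nested, so $G$ is the only simple bigraph with its degree vector $m$. It does not $r$-cover $p_T$, since $d_G(S-X,B)=n$.

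We verify \eqref{rcut} for an arbitrary $X'\subseteq S$ in place of $X$. Counting the edges of $G$ proves it if $B\notin\cT$, and also if $d_G(S-X',B)\ge|B|-r(X')$. The latter is clear unless $X-a\subseteq X'$. In that case:
\begin{itemize}
\item if $a,b\notin X'$, then $|B|-r(X')\le2n=d_G(S-X',B)$;
\item if $a,b\in X'$, then $|B|-r(X')\le0$;
\item if $b\in X'$ and $a\notin X'$, then submodularity gives $r(X')\ge r(X+b)-(n-1)\ge r(X)+2$, so $|B|-r(X')<n=d_G(S-X',B)$.
\end{itemize}
There remains the case $X\subseteq X'$, $b\notin X'$, $B\in\cT$. Here $Y\subseteq\{t_0\}$ and $m_T(t_0)=|X|\le|X'|$, while $|B|-r(X')\le n+1=m_S(b)\le\gamma-\wt m_S(X')$. Thus \eqref{rcut} holds, and (A) fails.
\end{proof}

Condition (B) holds for the sum of any matroid rank function and any non-decreasing concave function of $|X|$. The choice $r(X)=|X|$ gives Theorem \ref{bf}. For $r=\wt c$, condition (B) says exactly that $\max c-\min c\le1$.

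\begin{remark}
The main theorem of \cite{BF2} involves a matroid rank function $r$ and an initial simple bigraph $H_0$ with bipartite complement $G_0$. It asks for a subgraph $G$ of $G_0$ fitting $m$ such that $G+H_0$ $r$-covers $p_T$. Following \cite{BF2}, let $p(S-X,B)$ be the largest of
$$0,\qquad p_T(B)-r(X\cup\Gamma_{H_0}(B)),\qquad\mbox{and, if }B=\{t\},\quad m_T(t)-d_{G_0}(X,t).$$
Adding a row raises $p$ by 0 or 1, so \eqref{ac} holds. Inequality \eqref{sup} follows from the submodularity of $r$, together with the fact that for $t\in B$ a row $s$ raises $r(X\cup\Gamma_{H_0}(B))$ by at most $d_{G_0}(s,t)$. The simple bigraphs fitting $m$ and covering $p$ are exactly the requested ones, and \eqref{cut} becomes the condition of \cite{BF2}.
\end{remark}

\section{The base-polyhedron and degree constraints}\label{secdeg}

We first keep the degrees in $T$ fixed.

\begin{theorem}\label{base}
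Let $m_T$ satisfy \eqref{basic}. Then the function $h$ in \eqref{h} is fully supermodular. The degree vectors on $S$ of the simple bigraphs which cover $p$ and have degrees $m_T$ on $T$ are exactly the integral elements of $B'(h)$.
\end{theorem}

\begin{proof}
Let $x$ minimize $x(A_1,T)+x(A_2,T)$ over $P_\emptyset$. Then $A_1\cap A_2$ and $A_1\cup A_2$ are closed. By \eqref{weak} and Corollary \ref{closed},
$$h(A_1)+h(A_2)\le x(A_1\cap A_2,T)+x(A_1\cup A_2,T)=h(A_1\cap A_2)+h(A_1\cup A_2).$$
We have $h\ge0$, and \eqref{basic} gives $h(\emptyset)=0$ and $h(S)=\wt m_T(T)$. The second statement is therefore Theorem \ref{main}.
\end{proof}

Together with Lemma \ref{box}, this settles arbitrary bounds $f_S\le g_S$ when $m_T$ is specified.

Next let $0\le f_T\le g_T\le|S|$ and $g_S\ge0$. Put
$$p^*(X,B):=\max\Big\{p(S-X,B),\ \ p(S,B)-\sum_{t\in B}\min\{g_T(t),|X|\}\Big\}.$$

\begin{theorem}\label{three}
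There is a simple bigraph $G$ covering $p$ with $f_T\le d_G\le g_T$ on $T$ and $d_G\le g_S$ on $S$ if and only if
\begin{equation}\label{threecut}
\wt f_T(Y)-|X||Y|+\sum_{B\in\cT}p^*(X,B)\le\wt g_S(S-X)
\end{equation}
for all $X\subseteq S$, $Y\subseteq T$ and subpartitions $\cT$ of $T-Y$. In this case $G$ can be chosen to have the fewest edges among all simple bigraphs covering $p$ with $f_T\le d_G\le g_T$ on $T$.
\end{theorem}

\begin{proof}
Necessity. A column $t$ has at most $\min\{g_T(t),|X|\}$ neighbours in $X$, so $d_G(S-X,B)\ge p^*(X,B)$. Also $d_G(S-X,Y)\ge\wt f_T(Y)-|X||Y|$. Adding these inequalities gives \eqref{threecut}.

Sufficiency. The case $X=S$ gives $p(\emptyset,B)=0$ and $p(S,B)\le\wt g_T(B)$. Hence the set
$$Q:=\{y\in{\bf Z}^T:\ f_T\le y\le g_T,\ \ \wt y(B)\ge p(S,B)\mbox{ for all }B\subseteq T\}$$
is non-empty. Let $m_T\in Q$ minimize the sum of squares. (This choice and the exchange property below are familiar from decreasing minimization \cite{FM}.) Then \eqref{basic} holds. By Theorem \ref{base} and Lemma \ref{box}, some cover of $p$ has column sums $m_T$, so $p(A,B)\le\wt m_T(B)$ for every rectangle. By the same results, it suffices to prove $h\le\wt g_S$.

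Call $C\subseteq T$ {\bf critical} if $\wt m_T(C)=p(S,C)>0$. By \eqref{sup}, the union of two intersecting critical sets is critical, and so is their intersection if $\wt m_T$ is positive on it. If $m_T(t)>f_T(t)$, then $m_T-e_t\notin Q$, so there is a smallest critical set $C_t$ containing $t$. For $u\in C_t-t$ with $m_T(u)<g_T(u)$ we have $m_T-e_t+e_u\in Q$. Consequently,
\begin{equation}\label{exch}
m_T(u)=g_T(u)\quad\mbox{or}\quad m_T(u)\ge m_T(t)-1\qquad\mbox{for every }u\in C_t.
\end{equation}
The maximal critical sets are disjoint, and $m_T=f_T$ outside them. So $m_T$ has the least sum in $Q$, which yields the statement on the number of edges.

Fix $A=S-X$ and put $k:=|X|$. We can write
\begin{equation}\label{hval}
h(A)=\sum_{B\in\cT}p(A,B)+\sum_{t\in T-W}(m_T(t)-k)^+,
\end{equation}
where $\cT$ is a subpartition with union $W$, and $p(A,B)>0$ for all $B\in\cT$. Choose $\cT$ so that $W$ is maximal.

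We claim that a critical set $C$ meeting $W$ is included in $W$. Let $B_1,\dots,B_l$ be the members of $\cT$ meeting $C$, and let $D_j:=C\cup B_1\cup\dots\cup B_j$. Applying \eqref{sup} to $(A,B_1)$ and $(S,C)$ gives
$$p(A,D_1)\ge p(A,B_1)+\wt m_T(C-B_1).$$
Applying it successively to $(A,D_{j-1})$ and $(A,B_j)$ gives
$$p(A,D_j)\ge p(A,D_{j-1})+p(A,B_j)-\wt m_T(C\cap B_j).$$
All values $p(A,D_j)$ remain positive, and $p(A,D_l)\ge\sum_jp(A,B_j)+\wt m_T(C-W)$. So replacing $B_1,\dots,B_l$ by $D_l$ does not decrease the right-hand side of \eqref{hval}. The claim follows from the maximality of $W$.

Let $Y_0:=\{t\in T-W:m_T(t)>k\}$. Let $W'$ be the union of the sets $C_t$ over those $t\in Y_0$ with $m_T(t)>f_T(t)$. It is disjoint from $W$, and it has a partition $\cal C$ into critical sets. By \eqref{exch}, each $u\in W'$ has $m_T(u)=g_T(u)$ or $m_T(u)\ge k$. In both cases $(m_T(u)-k)^+=m_T(u)-\min\{g_T(u),k\}$. Hence
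$$\sum_{u\in C}(m_T(u)-k)^+\le p^*(X,C)\quad\mbox{for }C\in{\cal C}.$$
On $Y:=Y_0-W'$ we have $m_T=f_T$. Thus \eqref{hval} is at most the left-hand side of \eqref{threecut} for $X$, $Y$ and $\cT\cup{\cal C}$. Therefore $h(A)\le\wt g_S(A)$.
\end{proof}

\begin{remark}
Adding edges preserves covering, so two further cases follow. If $g_T$ is absent, apply Theorem \ref{three} with $g_T\equiv|S|$, and then add edges to meet any lower bound $f_S\le\min\{g_S,|T|\}$. If $g_S$ is absent, we may require the degrees in $T$ to equal $g_T$, and apply Theorem \ref{base}.
\end{remark}

\section{Two {\bf NP}-complete extensions}

In this section $p_T$ is positive only on pairwise disjoint sets, called {\bf blocks}, which are listed in the input. Such a function is positively intersecting supermodular, and both problems below are in {\bf NP}. The rows are the elements of $[n]=\{1,\dots,n\}$. A column is {\bf full} if its degree is prescribed to be $n$.

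\subsection{Capacities differing by two}

\begin{theorem}\label{np1}
Fix integers $k\ge0$ and $k'\ge k+2$. It is {\bf NP}-complete to decide whether a simple bigraph fits $m$ and satisfies \eqref{cap}, even if each $c(s)$ is $k$ or $k'$ and each block has $k+2$ elements. In particular, the problem in Theorem \ref{main} becomes {\bf NP}-complete if $-1$ is replaced by $-2$ in \eqref{ac}.
\end{theorem}

\begin{proof}
Give capacity $k$ to the odd rows and $k'$ to the even rows. Each block will consist of $k$ full columns and two other columns, of degrees $j$ and $j'$ say, with requirement $kn+\lfloor j/2\rfloor+\lfloor j'/2\rfloor+1$. For such a block, \eqref{cap} says that the two columns have at least $\lfloor j/2\rfloor+\lfloor j'/2\rfloor+1$ edges to even rows.

For a column $t$ of degree $j$ with neighbourhood $N$, put $\Delta_t(i):=\min\{i,j\}-|N\cap[i]|\ge0$. Say that $t$ {\bf gains} if $N$ has more than $\lfloor j/2\rfloor$ even elements. Let $I(j):=\{j\}$ for odd $j$, and $I(j):=\{j-1,j,j+1\}$ for even $j$.

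If $t$ gains, then $\Delta_t\ge1$ on $I(j)$. Indeed, $\Delta_t(j)=0$ means $N=[j]$. For even $j$, $\Delta_t(j-1)=0$ means $N\supseteq[j-1]$, and $\Delta_t(j+1)=0$ means $N\subseteq[j+1]$. None of these allows a gain. Conversely, a gain with $\Delta_t$ equal to the indicator of $I(j)$ is possible. In $[j]$, replace $j$ by $j+1$ when $j$ is odd, and replace $j-1$ by $j+2$ when $j$ is even.

We reduce from satisfiability in which each variable occurs once unnegated and once or twice negated. This is {\bf NP}-complete, as follows from \cite{Tovey} by eliminating variables that occur with one sign only and renaming literals. Let the variables be $1,\dots,V$ and the clauses $C_1,\dots,C_L$, and put $n:=4V+2L$. Define
$$\beta(4v-3)=\beta(4v-2)=\beta(4v-1):=1\quad(v\le V),\qquad\beta(4V+2l-1):=|C_l|-1\quad(l\le L),$$
and $\beta:=0$ elsewhere.

Create a block for each occurrence of a variable $v$ in a clause $C_l$. Its {\bf clause column} has degree $4V+2l-1$. Its {\bf variable column} has degree $4v-2$ for the unnegated occurrence, and $4v-3$ or $4v-1$ for the first or second negated occurrence, respectively. For each $i$, add $\beta(i)$ {\bf spare} columns of degree $i$, lying in no block.

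Let $m_S$ be the degree vector obtained when each spare column of degree $i$ is joined to $[i-1]\cup\{i+1\}$, and every other column of degree $j$ is joined to $[j]$. A simple bigraph with the prescribed column degrees fits $m_S$ exactly if $\sum_t\Delta_t=\beta$.

Suppose that the requested bigraph exists. In each block some column gains. At most $|C_l|-1$ clause columns of $C_l$ gain, so the variable column of some literal of $C_l$ gains. An unnegated and a negated occurrence of $v$ cannot both gain in this way, since $\beta=1$ on $I(4v-2)$. Hence these literals can be made true simultaneously.

Conversely, take a satisfying assignment and select a true literal in each clause. Let the variable columns of the selected occurrences, and the clause columns of the other occurrences, gain as described above. Join each remaining column of degree $j$ to $[j]$. Then \eqref{cap} holds and $\sum_t\Delta_t\le\beta$. Moving an edge of a spare column of degree $i$ from row $i$ to row $i+1$ raises the sum by one at $i$ only, so equality can be reached.
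\end{proof}

\subsection{Bounds on both sides}

\begin{theorem}\label{np2}
Fix $k\ge2$ and let $c\equiv k$. It is {\bf NP}-complete to decide whether a simple bigraph satisfying \eqref{cap} has degrees $m_S$ on $S$ and degrees between $f_T$ and $g_T$ on $T$, even if $g_T-f_T\le1$.
\end{theorem}

\begin{proof}
It suffices to treat $k=2$. For larger $k$, add $k-2$ full columns to each block and raise $p_T$ and $m_S$ accordingly.

We reduce from numerical 3-dimensional matching, which is strongly {\bf NP}-complete \cite{GJ}. Three lists of $N$ numbers from $[K]$ are given, with total sum $NK$. They are to be split into $N$ triples of sum $K$, each having one entry from each list.

Let $n:=3K$. With a triple $\tau=(\xi,\eta,\zeta)$ associate the rows $i:=\xi$, $j:=2K+1-\eta$, $l:=2K+\zeta$, and the vector $D_\tau:=e_i-e_j+e_l$. Let $D$ be the sum of these vectors over the triples of an arbitrary splitting of the lists. The rows $i,j,l$ lie in three disjoint ranges. Hence the instance is solvable exactly if $D$ is the sum of $N$ vectors $D_\tau$ whose triples have sum $K$. For $\mu(y):=\sum_vv\,y(v)$ we have $\mu(D_\tau)=\xi+\eta+\zeta-1$ and $\mu(D)=N(K-1)$.

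For each choice $\tau$ of one entry from each list with sum $K$, create a block of three columns with requirement $j+l-1$. The first two columns have degrees $i$ and $j-1$, and the third has degree $l-1$ or $l$. Call the block {\bf high} if the third degree is $l$, and {\bf low} otherwise. With $F_v$ denoting the indicator of $[v]$, let
$$L_\tau:=F_{i-1}+F_j+F_{l-1},\qquad H_\tau:=F_i+F_{j-1}+F_l=L_\tau+D_\tau,\qquad m_S:=D+\sum_\tau L_\tau.$$
We refer to $H_\tau$ and $L_\tau$ as the {\bf models} of a high and a low block. Both satisfy \eqref{cap} when taken as $d_G(\cdot,B)$, and both are realizable. For $L_\tau$, join the columns to $[i-1]\cup\{j\}$, $[j-1]$ and $[l-1]$. So a solution of the matching instance yields the requested bigraph. (If $m_S$ has a negative entry, the instance is therefore unsolvable.)

Conversely, let $G$ be a requested bigraph. Counting edges shows that exactly $N$ blocks are high. For a block $B$ let $y:=d_G(\cdot,B)$. We claim that each initial sum $\wt y([v])$ is at most that of the model. This follows from simplicity, except when $B$ is low and $i\le v<j$. In that case \eqref{cap} gives
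$$j+l-1\le2v+(i+j+l-2)-\wt y([v]),$$
that is, $\wt y([v])\le2v+i-1=\wt L_\tau([v])$.

As $y$ and its model have the same total, $\mu(y)$ is at least the $\mu$-value of the model, with equality only if the two vectors coincide. The $\mu$-values of the models add up to $N(K-1)+\sum_\tau\mu(L_\tau)=\mu(m_S)$. Hence every block agrees with its model, and $D$ is the sum of $D_\tau$ over the $N$ high blocks.
\end{proof}

Lower bounds on $T$ can be expressed by raising $p_T$ on singletons. So the problem remains {\bf NP}-complete with only the bounds $f_S,g_S,g_T$, while Section \ref{secdeg} covers each of the other three choices of three bounds.

\section{Packing branchings in groups}

B\'erczi and Frank \cite{BF1} characterized the digraphs having disjoint branchings of prescribed sizes. Their theorem is the case $c_1=\dots=c_k=1$ of the following.

\begin{theorem}
Let $D$ be a digraph on a node set $V$. Let $c_1,\dots,c_k$ be positive integers, any two differing by at most one, with sum $K$, and let $0\le m_j\le|V|$ for $j=1,\dots,k$. The following are equivalent.

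\noindent{\bf (A)} $D$ includes $K$ arc-disjoint branchings, divided into groups of $c_1,\dots,c_k$ members, such that the root-sets in group $j$ are pairwise disjoint and have $m_j$ elements altogether.

\noindent{\bf (B)} For every subpartition $\cal P$ of $V$,
$$\sum_{B\in{\cal P}}[K-\varrho_D(B)]\le\sum_{j=1}^k\min\Big\{m_j,\ \sum_{B\in{\cal P}}\min\{c_j,|B|\}\Big\}.$$
\end{theorem}

\begin{proof}
Necessity. At least $K-\varrho_D(B)$ of the branchings have a root in $B$. Group $j$ contributes at most $\min\{c_j,|B|\}$ of them for each $B\in\cal P$, and at most $m_j$ in total.

Sufficiency. Let $S:=\{1,\dots,k\}$ and $T:=V$, and let $p_T(B):=K-\varrho_D(B)$ for $B\ne\emptyset$. This function is intersecting supermodular. Apply Theorem \ref{three} to $p(A,B):=(p_T(B)-\wt c(S-A))^+$ with $f_T\equiv0$, $g_T\equiv k$ and $g_S(j):=m_j$. Since the $c_j$ differ by at most one,
$$p^*(X,B)=\big(p_T(B)-\min\{\wt c(X),|X||B|\}\big)^+=\Big(p_T(B)-\sum_{j\in X}\min\{c_j,|B|\}\Big)^+.$$
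Thus (B) implies \eqref{threecut}. After adding edges if necessary, the neighbourhoods of the rows are sets $R_j\subseteq V$ with $|R_j|=m_j$ and
\begin{equation}\label{roots}
\sum_{j=1}^k\min\{c_j,|R_j\cap B|\}\ge p_T(B)\quad\mbox{for all }B\subseteq V.
\end{equation}

We split the sets $R_j$ one after another into $c_j$ parts. At each step, the $j$th term of \eqref{roots} is replaced by the number of parts of $R_j$ meeting $B$. Both kinds of term are submodular in $B$. So, when $R_j$ is to be split, $p_T$ minus the other terms is intersecting supermodular and is at most $\min\{c_j,|R_j\cap B|\}$. Lemma \ref{colour}, with $c_j$ rows and the indicator of $R_j$ as upper bound, gives $c_j$ disjoint subsets of $R_j$ for which \eqref{roots} is preserved. Extend them arbitrarily to a partition of $R_j$.

In the end each non-empty $B$ is met by at least $K-\varrho_D(B)$ of the $K$ parts. Theorem \ref{edmonds} provides the branchings.
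\end{proof}

\section{Maximum term rank problems}

For non-negative integer vectors $c$ on $S$ and $b$ on $T$, let $\nu(G;c,b)$ be the largest number of edges in a subgraph of $G$ with degrees at most $c$ on $S$ and at most $b$ on $T$. By the max-flow min-cut theorem,
\begin{equation}\label{mfmc}
\nu(G;c,b)=\min\{\wt c(X)+\wt b(Y)+d_G(S-X,T-Y):X\subseteq S,\ Y\subseteq T\}.
\end{equation}

\begin{theorem}\label{term}
Suppose that some simple bigraph fits $m$. Let $b\ge0$ be arbitrary, and let $0\le c_1\le\dots\le c_q$ be vectors on $S$ with $\max c_i-\min c_i\le1$ for each $i$. The maximum of $\nu(G;c_i,b)$ over the simple bigraphs $G$ fitting $m$ is
$$\ell_i:=\min\{\gamma-\wt m_S(X)-\wt m_T(Y)+|X||Y|+\wt c_i(X)+\wt b(Y):X\subseteq S,\ Y\subseteq T\}.$$
Moreover, a single bigraph attains all $q$ maxima.
\end{theorem}

\begin{proof}
Put $\theta(X,Y):=\gamma-\wt m_S(X)-\wt m_T(Y)+|X||Y|$. A simple bigraph fitting $m$ has $d_G(S-X,T-Y)\le\theta(X,Y)$. Hence $\theta\ge0$, and $\nu(G;c_i,b)\le\ell_i$ by \eqref{mfmc}.

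Let $\psi(X):=\max_i[\ell_i-\wt c_i(X)]$. For $i\le j$ we have $\wt c_i(X)+\wt c_j(X')\ge\wt c_i(X\cup X')+\wt c_j(X\cap X')$, so $\psi$ satisfies the supermodular inequality. Taking $X=\emptyset$ and $Y=T$ shows that $\ell_i\le\wt b(T)$, so $\psi\le\wt b(T)$. Therefore
$$p(S-X,B):=(\psi(X)-\wt b(T-B))^+$$
is a positively $T$-intersecting supermodular rectangle function. It is almost convex, being a maximum of functions satisfying \eqref{ac}.

Let $\cT$ be a subpartition of $T-Y$ with $p(S-X,B)>0$ for each member $B$. If $\cT\ne\emptyset$, then $\psi(X)\le\wt b(T)$ gives
$$\sum_{B\in\cT}p(S-X,B)\le\psi(X)-\wt b(T)+\wt b(T-Y)=\psi(X)-\wt b(Y)\le\theta(X,Y).$$
Together with $\theta\ge0$, this proves \eqref{cut}. By Theorem \ref{main}, some simple bigraph $G$ fits $m$ and covers $p$. By \eqref{mfmc}, $\nu(G;c_i,b)\ge\ell_i$ for every $i$.
\end{proof}

For $b\equiv c_1\equiv1$, Theorem \ref{term} is Ryser's formula \cite{Ryser}. For $b\equiv1$ and $c_i\equiv i$, it gives the $k$-term rank formula of \cite{BKMS} and the simultaneous attainment of the maxima proved there. Finally, if $\wt c_1(S)=\wt b(T)$, then $\ell_1$ equals this common value exactly when $m-(c_1,b)$ satisfies the Gale--Ryser inequalities, which is Anstee's theorem \cite{Anstee}.

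\end{document}
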